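# Longest Increasing Subsequence in Optimal Work and Polylogarithmic Span

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic parallel algorithm that finds a longest increasing subsequence of $n$ elements in $O(n\log(k+1))$ work and polylogarithmic span, where $k$ is the length of the answer. The work matches the sequential comparison bound. The best previous algorithm with polylogarithmic span uses $O(n\log^2 n)$ work, and the best previous algorithm with optimal work has span $O(k\log n)$.

## 1. Introduction

The *rank* of an element of a sequence is the length of a longest strictly increasing subsequence ending at it. The largest rank, $k$, is the length of a longest increasing subsequence (LIS). Sequentially, all ranks can be found in $O(n\log(k+1))$ time [Fre75]. The best known parallel bounds are as follows.

| Source | Work | Span |
|---|---|---|
| Shen, Wan, Gu, Sun [SWGS22], randomized | $O(n\log^3 n)$ | $O(k\log^2 n)$ |
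| Gu, Men, Shen, Sun, Wan [GMS+23] | $O(n\log(k+1))$ | $O(k\log n)$ |
| Cao, Huang, Su [CHS23] | $O(n\log^2 n\log\log n)$ | $O(\log^4 n)$ |
| Cao, Huang, Su [CHS23], randomized | $O(n\log^2 n)$ | $O(\log^4 n)$ |
| **This paper** | $O(n\log(k+1))$ | $\log^{O(1)} n$ |

**Theorem 1.** There is a deterministic algorithm that computes the ranks of all elements, and an LIS, in $O(n\log(k+1))$ work and $\log^{O(1)}n$ span.

The model is binary fork-join with $\Theta(\log n)$-bit words, concurrent reads and no concurrent writes. Input elements are accessed only by comparisons.

The work is optimal for computing ranks. A sequence that starts with $1,\dots,k$ and continues arbitrarily in $\{1,\dots,k\}$ is its own rank vector. There are $k^{n-k}$ such sequences, so $\Omega(n\log k)$ comparisons are needed for $k\le n/2$. Even computing $k$ needs $\Omega(n\log n)$ comparisons in the worst case [Fre75].

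The improvement over [CHS23] is in work. The exponent in our span is a constant much larger than 4, and we do not claim that the algorithm is practical.

**Approach.** We maintain labels that strictly increase along increasing subsequences, and hence bound the ranks from above. One round costs $O(n\log\log n)$ work and divides the error of every label by $\log n$. A round groups the elements by label into blocks of polylogarithmic height, coarsens the boundaries between blocks, and solves the coarsened problem exactly (Section 5). It uses two tools:

- a parallel shortest-path algorithm for any sequence of Monge matrices (Section 3);
- a distance oracle for a block, built with $O(\log\log n)$ work per element (Section 4).

**Credit.** Seaweed permutations, and the facts about them in Lemma 7, come from Tiskin's theory of semi-local comparison [Tis08, Tis15]. Representing a Monge matrix by its core and multiplying by splitting the middle index follow [Tis15, Rus12, GGK25]. Repeated reweighting by approximate distances is classical scaling [Gab85], which Klein and Subramanian used for parallel planar shortest paths [KS93]. The table speed-up in Lemma 8 is that of Hopcroft, Paul and Valiant [HPV75].

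## 2. Preliminaries

### Parameters

Put
$$\lambda=\lceil\log_2 n\rceil,\qquad g=\lambda^c,\qquad \ell=100\lambda g,\qquad L=g\ell,\qquad B=L^5,$$
where $c$ is a constant. The notation $\tilde O$ hides powers of $\log n$ **whose exponents do not depend on $c$**. We can therefore fix $c$ so that every term $\tilde O(n/g)$ below is $O(n)$. The word "polylogarithmic" and the constants in $O(\cdot)$ may depend on $c$. In particular, $\log B=O(\log\lambda)$. We assume that $n$ exceeds a large constant.

### Geometry

We work in a grid of unit squares. The square $u=(x,y)$ has corner vertices $u^-=(x-1,y-1)$ and $u^+=(x,y)$. Squares are compared coordinatewise by $\le$, and so are vertices.

A *point set* is a set of squares with at most one in each row and column. It is a *permutation* if it has exactly one in each. Write $p\prec q$ if $p^+\le q^-$. The *height* of a point set is the length of its longest $\prec$-chain. For vertices $s,t$, let $H_Q(s,t)$ be the height of $\{p\in Q:s\le p^-,\ p^+\le t\}$, which is $0$ if this set is empty.

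Sorting the input, with the later of two equal elements treated as smaller, turns it into a permutation $P$. Its chains are exactly the strictly increasing subsequences. We account for this sort in Section 6.

### Standard tools

The following take polylogarithmic span on $m$ items [JáJ92, SB19].

- Prefix sums, filtering, merging and Euler tours take $O(m)$ work.
- Sorting takes $O(m\log m)$ work, as does building a table for constant-time range maxima.
- A two-dimensional range tree takes $O(m\log m)$ work to build. It answers rectangle sums and maxima in $O(\log^2m)$ time, and reports points in additional time linear in the output. It supports batches of weight changes in $O(\log^2m)$ work per change.

We also use the *peeling algorithm* of [GMS+23]. After linear preprocessing, its $j$-th round finds the $m_j$ elements of rank $j$ in $O(m_j\log(2m/m_j))$ work and $O(\log m)$ span. By concavity, its first $r$ rounds take $O(m\log(r+1))$ work.

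### Coarse grids

The *$b$-grid* divides the columns, and likewise the rows, into *strips* of $b$ consecutive ones. The last strip may be smaller. A *cell* is the intersection of a vertical and a horizontal strip.

Order the cells coordinatewise by their strip indices. If cells are listed lexicographically by (column, row) and given the keys (row, column), then chains of distinct cells are exactly increasing subsequences. So the ranks of the occupied cells in this order can be computed by an LIS algorithm.

**Lemma 2.** Let $Q$ be a permutation of size $m\le 2n$ that occupies $Z$ cells of the $b$-grid, where $b\ge2$.

(a) If $Q$ has no increasing subsequence longer than $h$, or no decreasing one longer than $h$, then $Z\le1+4hm/b$.

(b) If $Q$ has height $h$, a chain of distinct occupied cells has at most $bh$ cells.

(c) In $O(m\log b)+\tilde O(Z)$ work and polylogarithmic span, we can build a structure that counts the points in a rectangle in $\tilde O(1)$ time. It reports them in additional time linear in their number.

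*Proof.* (a) This is clear if $m\le b$. Otherwise there are at most $4m/b$ diagonals of cells in the relevant direction, and each has at most $h$ occupied cells.

(b) A strip has at most $b$ occupied cells. So two cells $b$ steps apart in a chain differ in both strips, and their points are related by $\prec$.

(c) Find the occupied cells by sorting within vertical strips. Build a range tree for every strip, and one for the occupied cells weighted by their sizes. A rectangle splits into a rectangle of whole cells and at most four parts that each lie within one strip. ∎

**Lemma 3.** Let $Q$ be a permutation of size $m\le n$ and height at most $L$, with an integer $f_0(p)$ for each point. The values
$$f(p)=\max\bigl(\{f_0(p)\}\cup\{f(q)+1:q\in Q,\ q\prec p\}\bigr)$$
can be computed in $O(m\log\lambda)+\tilde O(1+m/g)$ work and polylogarithmic span.

*Proof.* The $B$-grid has $O(1+m/g)$ occupied cells, and their ranks are at most $BL$. Compute these ranks by peeling, and process the cells in order of rank. Cells of equal rank share no strip, so they can be processed in parallel.

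Each horizontal strip keeps a prefix-maximum tree indexed by row, and each vertical strip keeps one indexed by column. A range tree stores the largest $f$-value of every finished cell.

To process a cell, first query the range tree for the cells that are smaller in both coordinates. Then scan the cell's points from left to right. The remaining predecessors of a point $p$ are found by two prefix queries:

- the horizontal strip's tree covers the cells to the left and the earlier points of this cell;
- the vertical strip's tree covers the cells below.

Insert $f(p)$ into the horizontal strip's tree at once. Update the other two structures after the scan. The work is $O(\log B)$ per point and $\tilde O(1)$ per cell. ∎

## 3. Shortest paths through Monge matrices

In this section, matrices have integer entries, and all dimensions and absolute values are $n^{O(1)}$. Write $[z]_+=\max(z,0)$.

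The *density* of a matrix $A$ at $(i,j)$ is
$$A(i,j+1)+A(i+1,j)-A(i,j)-A(i+1,j+1).$$
The matrix is *Monge* if all densities are nonnegative. This property is preserved by taking submatrices and by adding constants to rows or columns. It is also preserved by the min-plus product $(A\otimes A')(i,t)=\min_j\bigl(A(i,j)+A'(j,t)\bigr)$; see [GGK25].

The *core* of $A$ is its list of nonzero densities. Its *condensed form* consists of the core, the first row and the first column. An *oracle* returns any entry in $\tilde O(1)$ time. A range tree on the core turns a condensed form into an oracle.

The position of the leftmost row minimum of a Monge matrix is nondecreasing in the row. So, given an oracle for a $p\times q$ Monge matrix, bisection on the rows finds all row minima in $\tilde O(p+q)$ work and $\tilde O(1)$ span. The same bounds hold for column minima, and hence for a vector-matrix product.

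**Lemma 4.** Given Monge matrices $A,A'$ in condensed forms of total size $m$, an oracle for $A\otimes A'$ can be built in $\tilde O(m)$ work and $\tilde O(1)$ span.

*Proof.* Build a balanced binary tree on the middle indices. For a node with interval $J$, put
$$M_J(i,t)=\min_{j\in J}\bigl(A(i,j)+A'(j,t)\bigr).$$
If its children are $J_0<J_1$, put $\Delta_J=M_{J_0}-M_{J_1}$.

The difference $A'(j,t+1)-A'(j,t)$ is nonincreasing in $j$. So when $t$ increases, $M_{J_0}$ gains at least as much as $M_{J_1}$. Hence $\Delta_J(i,t)$ is nondecreasing in $t$.

Also, if $A(i+1,j)-A(i,j)$ is constant on $J$, then rows $i$ and $i+1$ of $\Delta_J$ are equal. The core of $A$ therefore divides the rows of $\Delta_J$ into at most $1+\delta_J$ intervals of equal rows. Here $\delta_J$ counts the core positions $(i,j)$ with $j,j+1\in J$.

For each such interval, store the least $t$ with $\Delta_J(i,t)>0$, or $\infty$ if there is none. These thresholds guide a query from any node down to a minimizing index in $\tilde O(1)$ time. Compute them bottom-up by binary search, using queries at the children. There are $\tilde O(m)$ thresholds in total. ∎

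The next lemma makes the core small while keeping the matrix exactly Monge.

**Lemma 5.** Let $0<\eta<1$. Given an oracle for a nonnegative $p\times q$ Monge matrix $A$, we can compute a Monge matrix $\hat A$ in condensed form with
$$(1-\eta)A\le\hat A\le A.$$
The work and the output size are $\tilde O((p+q)/\eta)$, and the span is $\tilde O(1/\eta)$.

*Proof.* Let $a_i$ be the minimum of row $i$, first attained in column $z_i$. Put
$$\bar A(i,j)=A(i,j)-a_i,\qquad b_j=\min_i\bar A(i,j),\qquad F_i(j)=\bar A(i+1,j)-\bar A(i,j).$$

Each $F_i$ is nonincreasing, with $F_i(z_i)\ge0$ and $F_i(z_{i+1})\le0$. Thus $F_i(j)\le0$ when $z_{i+1}\le j$, and $F_i(j)\ge0$ when $z_i\ge j$. Since $z_i$ is nondecreasing, for fixed $j$ these conditions cover a prefix and a suffix of the indices $i$, with at most one index between them. Every column of $\bar A$ is therefore first nonincreasing and then nondecreasing. This gives
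$$A(i,j)=a_i+b_j+\sum_{h<i}[F_h(j)]_+ +\sum_{h\ge i}[-F_h(j)]_+ .\tag{1}$$

Round each $F_h(j)$ toward zero by keeping the $1+\lceil\log_2(1/\eta)\rceil$ leading bits of its absolute value. Call the result $\hat F_h(j)$, and define $\hat A$ by (1) with $\hat F$ in place of $F$. Every term of (1) is nonnegative and loses at most an $\eta$ fraction, which proves the two inequalities. Moreover,
$$\hat A(i+1,j)-\hat A(i,j)=a_{i+1}-a_i+\hat F_i(j).$$
Rounding is monotone, so this is nonincreasing in $j$. Hence $\hat A$ is Monge.

The core of $\hat A$ consists of the jumps of the functions $\hat F_i$. Each function has $\tilde O(1/\eta)$ jumps, which we find by binary search. The first row and column follow from (1) by sorting the jumps and taking prefix sums. ∎

**Theorem 6.** Let $A_1,\dots,A_T$ be Monge matrices given by oracles, where $A_i$ has size $N_{i-1}\times N_i$. Let $N=\sum_iN_i\le n^{O(1)}$. All the vectors $d_0=0$ and $d_i=d_{i-1}\otimes A_i$ can be computed exactly in $\tilde O(N)$ work and $\tilde O(1)$ span.

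*Proof.* After adding a constant to all entries, we may assume they are nonnegative. Put $h=1+\lfloor\log_2T\rfloor$ and $\eta=1/(2h)$.

For every dyadic interval $I=(a2^j,(a+1)2^j]$ contained in $\{1,\dots,T\}$, compute a matrix $\hat A_I$ bottom-up. If $I=\{i\}$, apply Lemma 5 to $A_i$. If $I$ has halves $I'<I''$, apply Lemmas 4 and 5 to $\hat A_{I'}\otimes\hat A_{I''}$. The dimensions on each level sum to $O(N)$, so this takes $\tilde O(N)$ work.

Put $w_0=0$. For $i\ge1$, let $2^j$ be the largest power of two dividing $i$, and put
$$w_i=w_{i-2^j}\otimes\hat A_{(i-2^j,\,i]} .$$
These vectors can be computed in $h$ parallel phases, in decreasing order of $j$. Each matrix is used at most once. Every $\hat A_I$ is at least $(1-\eta)^h\ge1/2$ times the true product over $I$, so $w_i\ge d_i/2$.

Split $(i-2^j,i-1]$ into consecutive dyadic intervals $I_{j-1},\dots,I_0$ of lengths $2^{j-1},\dots,1$. By the definitions,
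$$w_{i-1}=w_{i-2^j}\otimes\hat A_{I_{j-1}}\otimes\dots\otimes\hat A_{I_0},
\qquad
\hat A_{(i-2^j,\,i]}\le\hat A_{I_{j-1}}\otimes\dots\otimes\hat A_{I_0}\otimes A_i .$$
Hence $w_i\le w_{i-1}\otimes A_i$.

It follows that the matrices $A_i(s,t)+w_{i-1}(s)-w_i(t)$ are nonnegative and Monge. Their distance vectors are $d_i-w_i$, which lie between $0$ and $d_i/2$. Repeat the procedure on these matrices. After $O(\log n)$ repetitions all distances are zero, since they are integers, and the accumulated vectors $w_i$ sum to $d_i$. Throughout, an entry of a current matrix is an original entry adjusted by two stored sums. ∎

## 4. A distance oracle for a point set of small height

A *staircase* is a lattice path from the top left corner of the grid to the bottom right corner, with unit steps right or down. Write $S\le S'$ if every square below $S$ is below $S'$. A *line* is a row or column of squares. A staircase has exactly one edge crossing each line.

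Define
$$D_Q(s,t)=\|s-t\|_1-2H_Q(s,t),\qquad v(s,t)=[s_x-t_x]_++[s_y-t_y]_+ .$$
For staircases $S=(s_0,s_1,\dots)$ and $S'=(t_0,t_1,\dots)$ with $S\le S'$, we regard these functions as matrices on $S\times S'$. Only the points between $S$ and $S'$ affect them.

**Lemma 7.** Let $Q$ be a point set and let $S\le S'$.

(a) On $S\times S'$, the matrix $D_Q$ is Monge, and so is $\Lambda v-H_Q$ for every $\Lambda\ge1$.

(b) If $S\le S''\le S'$, then $D_Q$ on $S\times S'$ is the product of $D_Q$ on $S\times S''$ and $D_Q$ on $S''\times S'$.

(c) There is a bijection $\sigma$ from the edges of $S$ to those of $S'$, each numbered from 1, such that
$$D_Q(s_i,t_j)=i+j-2\,\bigl|\{a\le i:\sigma(a)\le j\}\bigr| .\tag{2}$$
The pairs $(e,\sigma(e))$ are called *seaweeds*. They are the pairs of edges at which the density is 2, and the density is 0 elsewhere.

(d) The two edges crossing an empty line form a seaweed. Deleting that line leaves the other seaweeds unchanged.

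*Proof.* Consider the plane graph with all grid edges, of length 1 in both directions, and an arc $p^-\to p^+$ of length 0 for each $p\in Q$. We claim that $D_Q$ is its distance function.

A path of length $D_Q(s,t)$ clearly exists. For the lower bound, fix $s$ and move $t$. A step right or up either raises the norm by 1 and $H_Q$ by 0 or 1, or lowers the norm by 1 and leaves $H_Q=0$. So $D_Q$ changes by $\pm1$ along a grid edge. Along an arc $p^-\to p^+$ it does not increase: if $s\le p^-$ then $H_Q$ increases, and otherwise the norm does not increase. This proves the claim.

Subpaths of staircases are shortest paths in both directions. So shortest paths from $S$ to $S'$ can be taken within the closed region between them. Such a path meets $S''$, which gives (b).

By planarity, paths $s_i\to t_{j+1}$ and $s_{i+1}\to t_j$ in this region share a vertex. Exchanging their tails shows that $D_Q$ is Monge. Now $2(v-H_Q)$ differs from $D_Q$ by row and column constants, so it is Monge. Taking $Q=\emptyset$ shows that $v$ is Monge. This gives (a).

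The difference $D_Q(s_i,t_j)-D_Q(s_{i-1},t_j)$ is $\pm1$, by the triangle inequality and parity. It is nonincreasing in $j$, starts at $1$ and ends at $-1$. So each row has exactly one nonzero density, equal to 2. The same holds for columns, and summing densities gives (c).

Finally, an empty line contributes 1 to $D_Q(s,t)$ when it separates $s$ and $t$, and 0 otherwise. This contribution has a single nonzero density, at the two edges crossing the line. This gives (d). ∎

An *instance* is a triple $(Q,S,S')$ in which $Q$ is a permutation lying between explicitly given staircases $S\le S'$.

**Lemma 8.** After a one-time computation with $o(n)$ work and polylogarithmic span, the seaweeds of any instance with $b\le B$ points can be computed sequentially in $O(b\log\lambda)$ time.

*Proof.* First consider the following parallel algorithm. Split $Q$ into its left and right halves. Let $S''$ bound the union of the squares below $S$ and the squares of the left half of the grid that lie below $S'$. The two halves of $Q$ then lie between $S,S''$ and between $S'',S'$. Delete their empty lines, recurse, and restore the lines using Lemma 7(d). Multiply the two matrices using Lemma 4, and read off each seaweed by binary search using (2).

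Here the size bound in Lemma 4 is $O(b)$ rather than $n$. So the algorithm has $b\log^{O(1)}(2b)$ work and $\log^{O(1)}(2b)$ span, and uses $O(\log 2b)$-bit words.

A fixed multitape Turing machine can simulate it in $b\log^{O(1)}(2b)$ steps. The machine keeps the thread states and memory cells as lists of records. It carries out each parallel step with a constant number of merge sorts and scans. Since $b\le B$, the number of machine steps is $O(b\log n)$.

To run this machine on a RAM, pack its tapes into words of $\lfloor\gamma\log_2n\rfloor$ symbols, for a small constant $\gamma>0$. The effect of the next $\lfloor\gamma\log_2n\rfloor$ steps depends only on the state, the head offsets and the three words around each head. For small $\gamma$ there are at most $\sqrt n$ such configurations, and we tabulate them all in parallel. The run then takes $O(b)$ table lookups. Writing the input and reading the output bit by bit takes $O(b\log\lambda)$ time. ∎

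**Lemma 9.** Let $(Q,S,S')$ be an instance of size $m\le n$ and height at most $L$. After preprocessing within the bounds of Lemma 3, any value $H_Q(s,t)$ with $s\in S$ can be computed in $\tilde O(L^3)$ time.

*Proof.* Compute the ranks in $Q$ by Lemma 3 with $f_0=1$. Then $O(\log L)$ stable binary splits give, for each $j$, the list $Q_j$ of rank-$j$ points from left to right. Rows decrease along this list.

Fix $s$. Let $J(j,h)$ be the set of points of $Q_j$ that end a chain of $h$ points $q$, all with $q^-\ge s$. Put $E=v-H_Q$. For $h\ge1$, a point $p\in Q_j$ belongs to $J(j,h)$ exactly when $E(s,p^+)\le-h$.

*The set $J(j,h)$ is an interval of $Q_j$.* Let $p_1,p_2,p_3$ occur in this order in $Q_j$, with $p_1,p_3\in J(j,h)$. Their upper corners lie on a staircase $S''\ge S$, namely the boundary of the set of squares that are below $S$ or are $\le$ some point of $Q_j$. Since $p_2$ has rank $j$, some $s'\in S$ has $E(s',p_2^+)=-j$. If $s'$ is not before $s$ on $S$, Lemma 7(a) gives
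$$E(s,p_2^+)\le E(s,p_3^+)+E(s',p_2^+)-E(s',p_3^+)\le-h-j+j=-h .$$
If $s'$ is before $s$, use $p_1$ in place of $p_3$.

*Computing the intervals.* Binary search gives $J(j,1)$. For $h>1$, the set $J(j,h)$ is the union, over $j'<j$, of the successors in $Q_j$ of $J(j',h-1)$. The predecessors in $Q_{j'}$ of a point $p\in Q_j$ are a nonempty intersection of a prefix and a suffix. They therefore meet a nonempty interval $J\subseteq Q_{j'}$ exactly when the first point of $J$ is left of $p$ and the last point of $J$ is below $p$. So two binary searches find each term of the union.

All the intervals take $\tilde O(L^3)$ time. Further binary searches find the largest $h$ for which some $J(j,h)$ contains a point $p$ with $p^+\le t$. This is the answer, and the answer is 0 if there is no such $h$. ∎

These queries are too slow for our purposes, because their exponent depends on $c$. We use them only to find a few seaweeds.

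**Theorem 10.** For an instance $(Q,S,S')$ of size $m\le n$ and height at most $L$, an oracle for $H_Q$ on $S\times S'$ can be built in $O(m\log\lambda)+\tilde O(1+m/g)$ work and polylogarithmic span.

*Proof.* We start with two facts.

**(i) For every seaweed $(e,e')$, the midpoint of $e$ is $\le$ the midpoint of $e'$.**

Suppose the midpoint of $e$ is strictly to the right. Then $s_x\ge t_x$ for all endpoints $s$ of $e$ and $t$ of $e'$. On these four pairs, $D_Q(s,t)=s_x-t_x+|s_y-t_y|$. This has nonzero density only if $e$ and $e'$ cross the same row. But then $S\le S'$ puts $e$ weakly to the left of $e'$, a contradiction. The other coordinate is symmetric.

Say that a seaweed $(e,e')$ *passes* a vertex $z$ if both endpoints of $e$ are $\le z$ and both endpoints of $e'$ are $\ge z$.

**(ii) At most $2L$ seaweeds pass any vertex $z$.**

The pairs $(s,t)$ with $s\le z\le t$ form a contiguous submatrix. On it, $D_Q$ equals $-2H_Q$ up to row and column constants. Since $0\le H_Q\le L$, its densities sum to at most $4L$.

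**Finding the short seaweeds.** Assign each edge to a cell of the $B$-grid by its midpoint, breaking ties to the right and upward. Call a seaweed *short* if its two edges are assigned to a common strip, and *long* otherwise.

Let $Q_V$ be the set of points in a strip $V$. For vertices in the closed strip, $D_Q$ and $D_{Q_V}$ agree. So two edges assigned to $V$ form a seaweed for $Q$ exactly when they form one for $Q_V$.

For each strip, sort the at most $2B$ lines occupied by $Q_V$ along $S$ and along $S'$. This describes the instance obtained by deleting all other lines, and we apply Lemma 8 to it. By Lemma 7(d), we can now look up the partner of any edge of $S$ with respect to $Q_V$ in constant time. Each edge of $S$ tries its two strips, and accepts a partner assigned to the same strip. This finds exactly the short seaweeds, in $O(m\log\lambda)$ work.

**Finding the long seaweeds.** There are none if $m\le B$. Otherwise the edges of $S$ are assigned to $O(m/B)$ cells. By (i), a long seaweed passes the upper right corner of the cell in which it starts. By (ii), there are $O(Lm/B)$ long seaweeds. Find the end of each by binary search, using (2) and Lemma 9. This takes $\tilde O(L^4m/B)\le\tilde O(m/g)$ work.

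**Answering queries.** By (2), it suffices to count the points of the permutation $\sigma$ in a rectangle.

Suppose $(e_1,e_1'),\dots,(e_r,e_r')$ is a decreasing subsequence of $\sigma$, so the $e_i$ advance along $S$ and the $e_i'$ retreat along $S'$. Let $z$ have the $x$-coordinate of the first endpoint of $e_r$ and the $y$-coordinate of the last endpoint of $e_1$. For $1<i<r$, the endpoints of $e_i$ are $\le z$. Applying (i) to the first and last seaweeds shows that the endpoints of $e_i'$ are $\ge z$. Hence $r\le2L+2$ by (ii).

Lemma 2(a) and (c), with $b=B$, now give the counting structure within the stated bounds. ∎

## 5. One round of error reduction

Let $P$ be a permutation of size $n$, equipped with a counting and reporting structure as in Lemma 2(c).

A *state* consists of:

- a positive integer $\phi(p)$ for each $p\in P$;
- an integer offset $0\le\theta<L$;
- a collection $G$ of squares with positive integer labels, called *generators*, which includes the square $(1,1)$.

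For a square $u$, let $\beta(u)$ be the largest label of a generator $\le u$, and put $T=\max\beta$. The function $\beta$ is monotone. Every minimal square of a set $\{\beta\ge i\}$ is a generator. We require the following invariants.

- **(I1)** If $p\prec q$, then $\phi(p)<\phi(q)$. In particular, $\phi\ge\operatorname{rank}$.
- **(I2)** $\beta(p)=\lceil(\phi(p)+\theta)/L\rceil$ for all $p\in P$.
- **(I3)** At most $n/g$ points are *high*, meaning that $\phi(p)+\theta>\beta(p)L-\ell$.
- **(I4)** $T\le2n/g$.

**Theorem 11.** From a state $(\phi,\theta,G)$ we can compute a state $(\phi',\theta',G')$ such that $|G'|\le|G|+O(\lambda n/g)$ and
$$\phi'(p)-\operatorname{rank}(p)\le\frac{\phi(p)-\operatorname{rank}(p)}{\lambda}\qquad\text{for all }p\in P.\tag{3}$$
The work is $O(n\log\lambda)+\tilde O(|G|+n/g)$, and the span is polylogarithmic.

The rest of this section proves the theorem. The *block* $P_i=\{p\in P:\beta(p)=i\}$ has height at most $L$. Write $H_i=H_{P_i}$. For $0\le i\le T$, let $S_i$ be the staircase separating $\{\beta\le i\}$ from $\{\beta>i\}$.

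We never write these staircases out. A range tree on $G$ evaluates $\beta$. So binary search finds the edge of $S_i$ crossing any given line in $\tilde O(1)$ time.

### 5.1 Sorting the blocks

In each column, the squares with $\beta=i$ form an interval. Divide the region $\{\beta=i\}$ into rectangles by taking maximal runs of columns with the same nonempty interval.

Consider the first column of such a rectangle. If it is column 1, or the lower end of the interval has just dropped, then its bottom square is minimal in $\{\beta\ge i\}$. Otherwise the upper end has just dropped, and the square just above it is minimal in $\{\beta\ge i+1\}$. So every rectangle contains a generator or the square just below one.

There are thus at most $2|G|$ rectangles over all $i$. We find them by binary searches from these squares, and sort them by $i$ and then by column.

Using range counting and binary search, cut the rectangles vertically into $O(|G|+n/g)$ pieces of at most $g$ points each. Report and sort the points of each piece, and concatenate. This lists every block in column order, within the bounds of Theorem 11. Symmetrically, list every block in row order.

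### 5.2 Coarsening the boundaries

We declare certain lines to be *barriers* on certain staircases. We describe this for columns. Rows are treated in the same way.

First, the column of each high point of $P_i$ is a barrier on $S_i$.

Second, *sample* every $g$-th point of each block in column order. A *window* is a set of indices $W=(a2^j,(a+2)2^j]$, where $0\le j\le\lceil\log_2T\rceil$ and $0\le a2^j<T$. Blocks beyond $T$ are empty. For each window $W$, sort the samples of its blocks by column and *select* every $|W|$-th one. The column of a selected point is a barrier on every $S_i$ with $i\in W$.

We use two properties of windows.

- **(W1)** Any $w$ consecutive indices in $\{1,\dots,T\}$ lie in a window of size less than $4w$.
- **(W2)** An interval of columns with no column selected for $W$ contains fewer than $2g|W|$ points from the blocks of $W$.

For (W1), take $w\le2^j<2w$. For (W2), the interval contains fewer than $|W|$ samples of these blocks, and a block with $a$ samples in the interval has fewer than $g(a+1)$ points there.

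Delete from each $S_i$ the edges crossing its barriers. The remaining subpaths, possibly single vertices, are its *segments*. A window causes at most as many deletions as it has samples, and each sample belongs to $O(\lambda)$ windows. By (I3) and (I4), the total number of segments is
$$N=O(\lambda n/g).$$
Their endpoints can be found and ordered in $\tilde O(n/g)$ work. For a segment $C$, let $C^-$ and $C^+$ be the lower left and upper right corners of its bounding box.

### 5.3 Solving the coarse problem

For segments $C$ of $S_{i-1}$ and $C'$ of $S_i$, put
$$A_i(C,C')=(n+1)\,v(C^-,C'^+)-H_i(C^-,C'^+).$$

Join the successive corners $C^-$, and the two end corners of the grid, always going first down and then right. This gives a staircase $\le S_{i-1}$. Joining the corners $C'^+$, first right and then down, gives a staircase $\ge S_i$. By Lemma 7(a), $A_i$ is Monge.

Delete the lines that contain no point of $P_i$. Locate the segment corners in the resulting grid by binary search, and write out the two compressed staircases, which have $2|P_i|$ edges each. Theorem 10 then gives an oracle for $A_i$. An empty block simply has $H_i=0$. Over all blocks, this takes $O(n\log\lambda)+\tilde O(n/g)$ work.

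Apply Theorem 6, in $\tilde O(n/g)$ work, and put $\pi_i=-d_i$. For a vertex $s\in S_i$, let $\pi_i(s)$ be the value of its segment. If $s\in S_{i-1}$, $t\in S_i$ and $s\le t$, then their segments satisfy $C^-\le s\le t\le C'^+$. Hence
$$\pi_i(t)\ge\pi_{i-1}(s)+H_i(s,t).\tag{4}$$

Every $t\in S_i$ has such an $s$, so $\pi_i\ge0$. The $H$-terms along any sequence of segments sum to at most $n$. Therefore $\pi_i\le n$, and a sequence attaining a value of $\pi_i$ has $v=0$ at every step.

### 5.4 The new labels

For a vertex $z$ in the closed region between $S_{i-1}$ and $S_i$, define
$$\Psi_i(z)=\max\{\pi_{i-1}(s)+H_i(s,z):s\in S_{i-1},\ s\le z\}.$$
For a square $u$ with $\beta(u)=i$, define
$$\Phi(u)=1+\Psi_i(u^-),\qquad \Phi_0(u)=1+\max\{\pi_{i-1}(s):s\in S_{i-1},\ s\le u^-\}.$$
Let $\phi'$ be the restriction of $\Phi$ to $P$.

**Computing $\phi'$.** The vertices of $S_{i-1}$ that are $\le u^-$ form a nonempty intersection of a prefix and a suffix. A segment $C$ meets this set exactly when $C^-\le u^-$. So $\Phi_0(u)$ is given by a range maximum over segments.

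For a single square, binary search finds the range. For all points of a block, we find the ranges in linear work by merging its two sorted lists with the coordinates of the corners $C^-$. On $P_i$, the function $\Phi$ satisfies the recurrence of Lemma 3 with $f_0=\Phi_0$. That lemma therefore computes $\phi'$ within the required bounds.

**Monotonicity.** Suppose $i\le j$ and $z\le z'$, with $z$ in the domain of $\Psi_i$ and $z'$ in that of $\Psi_j$. We claim that $\Psi_i(z)\le\Psi_j(z')$. This is clear if $i=j$. Otherwise a monotone lattice path from $z$ to $z'$ meets $S_i,\dots,S_{j-1}$ at vertices $t_i\le\dots\le t_{j-1}$. By (4),
$$\Psi_i(z)\le\Psi_i(t_i)\le\pi_i(t_i)\le\dots\le\pi_{j-1}(t_{j-1})\le\Psi_j(z').$$

Thus $\Phi$ is monotone. Also $\Psi_i(q^+)\ge\Psi_i(q^-)+1$ for $q\in P_i$, so
$$\Phi(u)\ge\Phi(q)+1\qquad\text{whenever }q\in P\text{ and }q^+\le u^- .\tag{5}$$
This proves (I1) for $\phi'$.

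### 5.5 The error bound

Fix $p\in P_i$ and put $r=\phi'(p)$. Let $s$ attain $\Psi_i(p^-)$, and let $C_0,\dots,C_{i-1}$ be a sequence of segments attaining $\pi_{i-1}(s)$. For $1\le j<i$, take a longest chain of $P_j$ between $C_{j-1}^-$ and $C_j^+$. Append a longest chain of $P_i$ between $s$ and $p^-$, and then $p$.

The result is a sequence $p_1,\dots,p_r=p$. It is a chain within each block, and the *old* labels $\phi$ strictly increase along it. We show that deleting a few of its points makes it a chain.

The sequence cannot move left across a barrier:

> **(∗)** Let $p_a\in P_j$ and $p_b\in P_{j'}$ with $j<j'$. If a column $\xi\le x(p_a)$ is a barrier on all of $S_j,\dots,S_{j'-1}$, then $\xi<x(p_b)$.

Indeed, $C_j^+$ has $x$-coordinate at least $\xi$. Since $C_j$ does not cross column $\xi$, the same holds for $C_j^-$. The relations $C_h^-\le C_{h+1}^+$ carry this bound from segment to segment, and finally to $p_b^-$.

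Call an index $a$ *$x$-bad* if some later point of the sequence lies left of $p_a$. The index $r$ is not $x$-bad. Consider a maximal run $a,\dots,b-1$ of $x$-bad indices. The leftmost of $p_a,\dots,p_r$ is not $x$-bad, and neither is $p_b$, so this leftmost point is $p_b$. In particular, all points of the run lie right of $p_b$, and hence in earlier blocks.

Put
$$\Delta=\phi(p_b)-\phi(p_a),\qquad w=\beta(p_b)-\beta(p_a)+1\ge2 .$$
If $w=2$, then (∗) shows that $p_{b-1}$ is not high, so $\Delta>\ell$. If $w\ge3$, then $\Delta>(w-2)L$. In both cases,
$$\Delta\ge w\ell/3 .$$

By (W1), these $w$ blocks lie in a window $W$ with $|W|<4w$. By (∗), no column selected for $W$ lies in the closed interval from $x(p_b)$ to the rightmost column of the run. So (W2) gives
$$b-a<8gw\le\frac{24g\Delta}{\ell}<\frac{\Delta}{4\lambda},
\qquad\text{and hence}\qquad
b-a\le\frac{\Delta-(b-a)}{2\lambda}.$$

Now $\Delta-(b-a)$ is the sum of the nonnegative terms $\phi(p_{h+1})-\phi(p_h)-1$ over $a\le h<b$. Over all $1\le h<r$, these terms sum to at most $\phi(p)-r$. Thus at most $(\phi(p)-r)/(2\lambda)$ indices are $x$-bad.

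The same bound holds for $y$-bad indices, defined using rows. Deleting both kinds leaves a chain ending at $p$. Since $r\ge\operatorname{rank}(p)$ by (I1) for $\phi'$,
$$r-\operatorname{rank}(p)\le\frac{\phi(p)-r}{\lambda}\le\frac{\phi(p)-\operatorname{rank}(p)}{\lambda}.$$
This is (3).

### 5.6 The new offset and generators

For an offset $\theta'$, put $\beta'(u)=\lceil(\Phi(u)+\theta')/L\rceil$. Each point is high for exactly one choice of $\theta'\in\{0,\ell,\dots,(g-1)\ell\}$. Choose the one with the fewest high points, which gives (I3). The $g$ counts take linear work: count within groups of $g$ points, then add the count vectors. Since $\Phi\le n+1$, we also get (I4).

For (I2), we need a small set of generators for $\beta'$. We give *values* to the following squares, when they exist.

1. Each $u\in G$, and each $u$ for which $u^-$ is an endpoint of a segment, gets the value $\Phi_0(u)$.
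2. For each point $q$ that is high in the new state, the square $u$ with $u^-=q^+$ gets the value $\Phi(q)+1$.

These squares form $G'$, with labels $\lceil(\text{value}+\theta')/L\rceil$. Then $|G'|\le|G|+2N+n/g$, and each label takes $\tilde O(1)$ work to compute.

By (5) and $\Phi_0\le\Phi$, no value exceeds $\Phi$ at its square. So $G'$ generates a function that is at most $\beta'$. For equality, let $u$ be minimal in $\{\beta'\ge\beta'(u)\}$. It suffices to show that $u$ receives the value $\Phi(u)$. Put $i=\beta(u)$, and let $s$ attain $\Psi_i(u^-)$.

*Case 1: $H_i(s,u^-)>0$.* Let $q$ be the last point of a corresponding longest chain. Then $\Phi(q)\ge\Phi(u)-1$, and (5) gives equality. The square with lower left corner $q^+$ is $\le u$, and by (5) its $\Phi$-value is at least $\Phi(u)$. By minimality it is $u$. Minimality also gives $\beta'(q)<\beta'(u)$, so $L$ divides $\Phi(q)+\theta'$. Thus $q$ is high, and rule 2 applies.

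*Case 2: $H_i(s,u^-)=0$.* Then $\Phi(u)=\Phi_0(u)=1+\pi_{i-1}(s)$. Let $s'\le s$ be any vertex in the segment of $s$. The square with lower left corner $s'$ lies above $S_{i-1}$ and is $\le u$. So its $\beta$-value is $i$, and its $\Phi$-value is at least $\Phi(u)$. By minimality, $s'=u^-$.

Hence $s=u^-$, and no other vertex of its segment is $\le s$. Either $s$ is an endpoint of its segment, or $S_{i-1}$ enters $s$ from above and leaves it to the right. In the second case $u$ is minimal in $\{\beta\ge i\}$, so $u\in G$. Rule 1 applies in both cases.

This completes the proof of Theorem 11. ∎

## 6. Proof of Theorem 1

### 6.1 Iterating the rounds

Suppose we have the permutation $P$, an integer $2\le b\le n$ for which the $b$-grid has $Z\le n/g$ occupied cells, and the ranks $\rho(C)$ of these cells. We show how to compute the ranks of all points in
$$O(n\log(bk\lambda))\tag{6}$$
work and polylogarithmic span. First build the structure of Lemma 2(c).

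To form the initial state, split the points of each cell $C$, from left to right, into groups of $L$. The last group may be smaller. Give the $a$-th group the pair $(\rho(C),a)$. Its *label* is the position of this pair among all distinct pairs, in lexicographic order.

For a group of $C$ with label $t$:

- place a generator with label $t$ in the column of the group's first point and the bottom row of $C$;
- give the group's $j$-th point the value $\phi=(t-1)L+j$.

Add the generator $(1,1)$ with label 1, and put $\theta=0$.

If $p\prec q$, then either $p$ lies in a cell of smaller rank or it precedes $q$ in the same cell. This gives (I1). A group's generator that is $\le p$ belongs to the group of $p$, to an earlier group of the same cell, or to a cell of smaller rank. The generator of $p$'s own group is $\le p$. This gives (I2). At most an $\ell/L=1/g$ fraction of each group is high, which gives (I3). There are at most $Z+n/L\le2n/g$ groups, which gives (I4).

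By Lemma 2(b), $T\le b^2k$, so every initial error is less than $TL\le b^2kL$. Errors are nonnegative integers. By (3), they all vanish after
$$\lceil\log_\lambda(TL)\rceil=O\!\left(\frac{\log(bk\lambda)}{\log\lambda}\right)$$
rounds. This is $O(\lambda)$ rounds, so $|G|=O(\lambda^2n/g)$ throughout. By the choice of $c$, each round takes $O(n\log\lambda)$ work. This proves (6).

With $b=n$ there is only one cell. Together with an ordinary sort, this already gives **an algorithm for all ranks with $O(n\log n)$ work and polylogarithmic span**.

### 6.2 Reducing the work to $O(n\log(k+1))$

Run the peeling algorithm for at most $\lambda$ rounds. This takes $O(n\log(k+1))$ work and $O(\log^2n)$ span. If it finishes, [GMS+23] also supplies an LIS within these bounds. So assume $k>\lambda$.

**Sorting.** Try $\kappa=\lambda,\lambda^2,\lambda^4,\dots$, and put $b=\kappa\lambda^2$. Split the input into chunks of $b$ consecutive elements and sort each chunk. If $b\ge n$, we are done.

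Otherwise, sample every $\lambda$-th element of each sorted chunk, and sort the samples in $O(n)$ work. Use every $(\kappa\lambda)$-th sample as a splitter. This defines at most $n/b+1$ buckets of values, each with at most $\kappa\lambda$ samples. A *piece* is a nonempty intersection of a chunk and a bucket. The diagonal argument of Lemma 2(a) bounds the number of pieces by $3kn/b$. This is at most $3n/\lambda^2$ once $\kappa\ge k$.

Find the pieces by bisecting the sorted chunks level by level. Halve an interval only if binary search among the splitters puts its ends in different buckets. On each level there are no more such intervals than there are pieces. Abandon the trial if their number on some level, or the final number of pieces, exceeds $3n/\lambda^2$. This search takes $O(n)$ work.

In a successful trial, sort the pieces by bucket, gather each bucket, and sort it. A bucket with $z$ pieces has at most $\lambda(\kappa\lambda+z)$ elements. So the buckets with $z\le\kappa\lambda$ have at most $2b$ elements each. The other buckets have at most $2\lambda\cdot3n/\lambda^2=6n/\lambda$ elements in total.

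Every trial therefore takes $O(n\log\kappa)$ work. These bounds grow geometrically, and some trial with $\kappa\le k^2$ succeeds. We obtain $P$ in $O(n\log k)$ work.

**Choosing the grid.** Now try $b=\lambda,\lambda^2,\lambda^4,\dots$, capped at $n$, until the $b$-grid of $P$ has $Z\le n/g$ occupied cells. Each trial takes $O(n\log b)$ work. By Lemma 2(a), we stop with $b\le(8kg)^2$, so $\log b=O(\log k)$.

Compute the ranks of the occupied cells by the algorithm at the end of Section 6.1, in $O(Z\log(Z+1))=O(n)$ work. By (6), we then obtain the ranks of all points in $O(n\log k)$ work.

**Reporting an LIS.** In the final state, $\phi=\operatorname{rank}$. Section 5.1, followed by $O(\log L)$ stable binary splits within each block, lists every rank class from left to right.

By merging consecutive classes, give each point of rank $r>1$ a parent: the last point of rank $r-1$ to its left. This is the lowest point of that class to its left, so it is a predecessor. An Euler tour of the resulting forest extracts the ancestors of a point of rank $k$ in linear work. Together with that point, they form an LIS.

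Every step has polylogarithmic span, and the total work is $O(n\log(k+1))$. ∎
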